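# Surrogate dimension reduction beyond the linear Gaussian case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yin proved that, for a Gaussian predictor observed with Gaussian error, a linear reduction is sufficient for the true predictor if and only if it is sufficient for the calibrated surrogate. They left nonlinear reductions as an open problem and obtained only an approximation for non-Gaussian predictors. We prove three results. First, a measurable reduction obeys the invariance law if and only if, up to null sets, its level sets are smooth manifolds that are equidistant in the posterior Mahalanobis metric. Second, the linear law characterizes normality of both predictor and error. Third, for general predictors the minimax rate for the reduction subspace is $(\log n)^{-(\alpha+\gamma)/2}$, where $\alpha$ and $\gamma$ are the smoothness of the link and of the predictor density. The lower bound holds even for one known density arbitrarily close to the Gaussian.

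## 1. Introduction and results

A predictor $X\in\mathbb R^p$ is observed through

$$W=X+\delta,\qquad \delta\perp(X,Y),\tag{1}$$

where $\perp$ denotes independence. Any random vector $Y$ satisfying (1) is called a *response*. In the *Gaussian model*, $X$ and $\delta$ are nondegenerate normal vectors, and we put

$$U=E(X\mid W),\qquad \Omega=\operatorname{var}(X\mid W)=(\Sigma_X^{-1}+\Sigma_\delta^{-1})^{-1}.$$

### Previous results

Extending Carroll and Li [2] and Lue [12], Li and Yin [10] proved that in the Gaussian model

$$Y\perp X\mid t(X)\iff Y\perp U\mid t(U)\tag{2}$$

for every linear map $t$. They called the case of nonlinear $t$ "an important open problem". For non-Gaussian $X$ they proved an approximate version, for random directions as $p\to\infty$.

Later work studies particular estimators, under linearity-type conditions [15, 17] or other regularity conditions [4]. The general theory of nonlinear reduction [9] has no measurement error. Logarithmic minimax rates are known for the regression function [5], but they do not determine the rate for the finite-dimensional subspace. To my knowledge, no classification for (2), no converse to the Li–Yin theorem, and no minimax rate for the subspace with general predictors was known.

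### All invariance laws in the Gaussian model

Give $\mathbb R^p$ the norm $(x^T\Omega^{-1}x)^{1/2}$. An **equidistant partition** is a partition of $\mathbb R^p$ into closed embedded smooth submanifolds, called *leaves*, such that the distance from $x$ to any leaf depends only on the leaf containing $x$. A leaf may be disconnected, but its components have equal dimension. Geometers call these partitions manifold submetries.

A function is *basic* if it is constant on leaves. A Borel map $t$ *labels* the partition if, modulo Lebesgue null sets, it generates the same σ-field as the continuous basic functions.

**Theorem 1.** *In the Gaussian model, the following are equivalent for a Borel map $t:\mathbb R^p\to\mathbb R^k$.*

*(a) The equivalence (2) holds for every response.*

*(b) $Y\perp U\mid t(U)$ holds for the single response $Y=t(X)+\varepsilon$, where $\varepsilon\sim N(0,I_k)$ is independent of $(X,\delta)$.*

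*(c) The map $t$ labels an equidistant partition.*

*When they hold and $Y$ is any integrable response, $E(Y\mid X)$ is a function of $t(X)$ if and only if $E(Y\mid U)$ is a function of $t(U)$.*

Parallel affine subspaces are equidistant for every $\Omega$, which gives the Li–Yin theorem. The orbits of any closed group of isometries also qualify. For $\Omega=I$, this covers norms, periodic phases, sorted coordinates, and singular values of a matrix predictor. There are also examples that come from no group, such as the inhomogeneous isoparametric families [3, Ch. 3].

**Corollary 1 (nonlinear invariance law).** *For every response there is a coarsest equidistant partition $\mathcal F_{Y|X}$ whose label satisfies $Y\perp X\mid t(X)$. The partition $\mathcal F_{Y|U}$ exists likewise, and*
$$\mathcal F_{Y|X}=\mathcal F_{Y|U}.$$

**Corollary 2 (rigidity).**

*(i) If $t:\mathbb R^p\to\mathbb R$ is $C^1$ and satisfies (b), then $t$ is a function of one linear form, or of the distance to an affine subspace.*

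*(ii) A Borel map satisfies (a) for every $\Sigma_\delta$ if and only if it labels the orbits of a closed group of maps $x\mapsto\pm x+a$.*

For example, (2) fails for $t(x)=x_1+x_2^2$, whatever the covariances.

The closest relatives of Theorem 1 lie outside statistics. Walsh [16] classified the continuous functions of one-dimensional Brownian motion that are Markov. Mendes and Radeschi [14] and Lin, Mendes and Radeschi [11] related manifold submetries of compact homogeneous spaces to algebras of algebraic functions preserved by the Laplacian. Their correspondence suggested condition (c). Here the space and the leaves may be noncompact, the map $t$ is only measurable, and invariance is assumed under only one convolution.

### Normality is necessary

**Theorem 2.** *Let $p\ge2$.*

*(i) Let $X$ and $\delta$ be centered with finite nonsingular covariances, let $W$ have a continuous positive density, and put $U=\Sigma_X\Sigma_W^{-1}W$. If the forward implication in (2) holds for all responses and all linear forms $t$, then both $X$ and $\delta$ are Gaussian.*

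*(ii) Let $\delta$ be nondegenerate Gaussian, and let $X$ not be carried by a hyperplane. Suppose that for each $\beta\in\mathbb R^p$ there is a $C^1$ function $s_\beta:\mathbb R^p\to\mathbb R$ with $\beta^TX\perp W\mid s_\beta(W)$. Then $X$ is Gaussian.*

By (ii), no smooth nonlinear recalibration restores the law, even if it may depend on $\beta$.

### The minimax rate without normality

Let $\delta\sim N(0,\Sigma)$ with $\Sigma>0$ known. Fix $1\le d<p$ and $\alpha,\gamma>0$, and let $M$ be sufficiently large in terms of these. Write $B_r$ for the closed Euclidean ball of radius $r$ about $0$, and $C^\alpha$ for the Hölder–Zygmund space. Let $\mathcal P$ consist of the laws of $(X,Y)$ with $0\le Y\le1$ such that:

- **(P1)** On $B_2$, $X$ has a density $f\ge1/M$ with $\|f\|_{C^\gamma(B_2)}\le M$. Nothing is assumed elsewhere.
- **(P2)** $E(Y\mid X)=m(X)$, where $m:\mathbb R^p\to[0,1]$ satisfies $\|m\|_{C^\alpha(B_2)}\le M$ and $m(x)=m(\Pi x)$ for an orthogonal projection $\Pi$ of rank $d$.
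- **(P3)** For every unit $v$ in the range of $\Pi$, $m$ varies by at least $1/M$ along some segment in $B_1$ parallel to $v$.

The range of $\Pi$ is the central mean subspace. For binary $Y$ it is the central subspace. We observe $n$ independent copies of $(W,Y)$.

**Theorem 3.**

*(i) In operator norm,*
$$\inf_{\hat\Pi}\sup_{\mathcal P}E\|\hat\Pi-\Pi\|\asymp(\log n)^{-(\alpha+\gamma)/2}.$$

*(ii) There are densities $f_*$, not depending on $n$ and arbitrarily close to the $N(0,I)$ density in both $L^1$ and $L^\infty$, such that the lower bound holds already on the subclass with $X\sim f_*$ and binary $Y$.*

*(iii) On the subclass with $X\sim N(0,I)$, the minimax risk is $O(n^{-1/2})$.*

In (ii) the law of $(X,W)$ is known. Hence no amount of auxiliary validation or replication data without responses, as used in [10], can improve the rate. Constants may depend on $p$, and no computational efficiency is claimed in (i).

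## 2. Reduction to the heat semigroup

In Sections 2–5, choose coordinates with $\Omega=I$. Then $U$ is an invertible affine function of $W$, and $X=U+Z$ with $Z\sim N(0,I)$ independent of $U$. Put
$$P_sf(x)=Ef(x+\sqrt s\,Z),\qquad P=P_1.$$
Let $\phi$ be the $N(0,I)$ density. Let $\mathcal A$ be the algebra of bounded real functions that agree a.e. with a Borel function of $t$.

For bounded $h$, write $E(h(Y)\mid X)=m_h(X)$. By (1), $E(h(Y)\mid U)=Pm_h(U)$. Since $X$ and $U$ have positive densities,

$$Y\perp X\mid t(X)\iff \text{all } m_h\in\mathcal A,\qquad Y\perp U\mid t(U)\iff \text{all } Pm_h\in\mathcal A.\tag{3}$$

We will show that each of (a), (b), (c) is equivalent to

$$P\mathcal A\subset\mathcal A.\tag{4}$$

**Lemma 1.** *Assume (4). If $f$ is bounded and $Pf\in\mathcal A$, then $P_sf\in\mathcal A$ for every $s\ge0$.*

*Proof.* Let $g\in L^1$ annihilate $\mathcal A$. The function $F(z)=\int g\,P_zf$ is holomorphic on $\operatorname{Re}z>0$ and vanishes at $1,2,3,\dots$.

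The complex heat kernel has $L^1$ norm $(|z|/\operatorname{Re}z)^{p/2}$. Thus $z^{-p/2}F(z)$ is bounded on $\operatorname{Re}z>1/2$. Its zeros violate the Blaschke condition, since $\sum1/j=\infty$. So $F\equiv0$, and letting $z\downarrow0$ also gives $\int gf=0$.

For fixed $s\ge0$, take $g=(P_sf-E_\phi[P_sf\mid t])\phi$. The identity $\int gP_sf=0$ then says that $P_sf=E_\phi[P_sf\mid t]$ a.e. ∎

By (3) and Lemma 1, (4) implies (a), and (a) clearly implies (b). Under (b), the formula
$$E(e^{i\omega^TY}\mid U)=e^{-|\omega|^2/2}\,(Pe^{i\omega^Tt})(U)$$
shows that $P$ maps real trigonometric polynomials in $t$ into $\mathcal A$. The monotone class theorem gives (4).

## 3. Invariance implies equidistance

Assume (4). Let $\mathcal B$ be the set of continuous members of $\mathcal A$. Write $x\sim y$ if $f(x)=f(y)$ for all $f\in\mathcal B$, and call the equivalence classes leaves. They are closed.

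By Lemma 1, $P_s\mathcal A\subset\mathcal B$ for $s>0$. Since $P_sf\to f$ pointwise for $f\in\mathcal B$, the real-analytic functions $P_sf$ already define $\sim$.

**Step 1: $t$ labels this partition.** Each $f\in\mathcal A$ is the a.e. limit of the continuous basic functions $P_sf$.

Conversely, by the Lindelöf property of $\mathbb R^{2p}$, some sequence $f_j\in\mathcal B$ with $|f_j|\le1$ defines $\sim$. Put $T=(f_1,f_2,\dots)$. A closed union of leaves $C$ equals $T^{-1}(T(C))$, and $T(C)$ is σ-compact. So every continuous basic function is $\sigma(T)$-measurable, and hence $\sigma(t)$-measurable modulo null sets.

**Step 2: the leaves are equidistant.** Let $x\sim y$ and $f\in\mathcal B$. Then $P_sf(x)=P_sf(y)$ for all $s>0$. Polar coordinates and uniqueness of Laplace transforms give

$$\text{the mean of $f$ on }\partial B(x,r)\ =\ \text{the mean of $f$ on }\partial B(y,r)\quad\text{for all }r>0.\tag{5}$$

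The leaf $L$ through a point $z$ is the zero set of $g=\sum_j2^{-j}(f_j-f_j(z))^2\in\mathcal B$. Applying (5) to all continuous functions of $g$ shows that $g$ has the same distribution, hence the same range, on the two spheres. So one sphere meets $L$ exactly when the other does. Therefore $\operatorname{dist}(x,L)=\operatorname{dist}(y,L)$.

By truncation, (5) holds for all continuous basic functions. Letting $r\to0$ shows that

$$\text{the Laplacian of a smooth basic function is basic.}\tag{6}$$

**Step 3: each leaf $L$ has a smooth point.** Choose $x_0\in L$ and as many analytic functions as possible that are defined near $x_0$, vanish on $L$, and have independent gradients at $x_0$. The maximum is taken over $x_0$ as well. Near $x_0$, their common zero set is an analytic manifold $N\supset L$.

By maximality, an analytic function on $N$ vanishing on $L$ has vanishing differential on $L$. By induction in local coordinates, it vanishes to infinite order at $x_0$, and hence near $x_0$. Since $L$ is cut out by analytic functions, $L=N$ near $x_0$.

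**Step 4: smoothness spreads along $L$.** The function $\rho=\min(\operatorname{dist}(\cdot,L)^2,1)$ is basic by Step 2. It is smooth on some ball $B(x_0,3\epsilon)$, with $3\epsilon<1$. For each $k$, the basic functions $\Delta^kP_s\rho$ are therefore bounded on $B(x_0,\epsilon)$, uniformly in $0<s\le1$.

By equidistance, every point of $O=\{\operatorname{dist}(\cdot,L)<\epsilon\}$ is equivalent to a point of $B(x_0,\epsilon)$. So the same bounds hold on $O$. Letting $s\to0$ gives $\Delta^k\rho\in L^\infty(O)$ for every $k$. By elliptic regularity, $\rho\in C^\infty(O)$.

The nearest-point map $x\mapsto x-\frac12\nabla\rho(x)$ is now a smooth retraction of $O$ onto $L$, so $L$ is a smooth submanifold. On $L$ we have $\Delta\rho=2\operatorname{codim}L$. Since $\Delta\rho=\lim_{s\to0}\Delta P_s\rho$ is constant on $L$, all components have the same dimension. This proves (c).

## 4. Equidistance implies invariance

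Fix an equidistant partition. Write $x\sim y$ for points on the same leaf, $L_x$ for the leaf through $x$, and $T_x,N_x$ for its tangent and normal spaces. For $\xi\in N_x$, let $S_\xi$ be the shape operator on $T_x$. Tangent vectors to the normal bundle at $(x,\xi)$ have the form

$$(v,\,-S_\xi v+k),\qquad v\in T_x,\ k\in N_x.\tag{7}$$

We use two published results.

**Equifocality** ([6, Thm. 1.9, Prop. 12.7]; [14, Prop. 14(4)]). If $\xi\in N_x$, the line $x+\mathbb R\xi$ is normal to every leaf it meets. For every $y\sim x$ there is a *partner* $\eta\in N_y$, meaning that $|\eta|=|\xi|$ and $x+r\xi\sim y+r\eta$ for all $r\in\mathbb R$.

**Metric differentiability** ([7, Thm. 2]). If $\sigma$ is a Lipschitz map from $\mathbb R^p$ to a metric space, then for a.e. $x$ there is a seminorm with
$$\operatorname{dist}(\sigma(x+a),\sigma(x+b))=\|a-b\|_x+o(|a|+|b|).$$

Apply the second result to the map $x\mapsto L_x$, and call the points where its conclusion holds *generic*. Taking $b=0$ shows that $\|\xi\|_x=|\xi|$ on $N_x$.

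The next lemma is the known basic mean curvature property [1, 13]. We include a short proof.

**Lemma 2.** *If $x$ is generic, there are linear isometries $I_y:N_x\to N_y$, smooth in $y\in L_x$, such that $I_x$ is the identity and*
$$y+I_y\xi\sim x+\xi,\qquad \operatorname{tr}S_{I_y\xi}=\operatorname{tr}S_\xi .$$

*Proof.* **Step 1: a submersion property.** Take any point $x_0$ and any nonzero $\xi_0\in N_{x_0}$. Let $L(r)$ be the leaf of $x_0+r\xi_0$, and let $\mathcal N$ be the set of all partners $(y,\eta)$ of $(x_0,\xi_0)$. We claim that $\mathcal N$ is a smooth manifold and that each map
$$e_r:\mathcal N\to L(r),\qquad e_r(y,\eta)=y+r\eta,$$
is a surjective submersion.

Surjectivity follows from equifocality. Near a given point of $\mathcal N$, and for small $\epsilon>0$, the map $(y,\eta)\mapsto y+\epsilon\eta$ is a tubular-neighborhood diffeomorphism on the normal bundle of $L(0)$. Whenever $(y,\eta)\in\mathcal N$, the point $y$ is nearest in $L(0)$ to $y+\epsilon\eta$, because $\operatorname{dist}(L(\epsilon),L(0))=\epsilon|\xi_0|$. So this diffeomorphism identifies $\mathcal N$ locally with $L(\epsilon)$, and $\mathcal N$ is a manifold.

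After shifting the parameter $r$, it suffices to show that $e_0$ is a submersion. By Sard's theorem, $de_0$ is onto at some point $(y',\eta')$. Suppose that at $(y,\eta)$ a unit vector $w\in T_y$ is orthogonal to the image of $de_0$. By (7), $w_\epsilon=(I-\epsilon S_\eta)^{-1}w$ is normal to $L(\epsilon)$ at $y+\epsilon\eta$.

Let $w'_\epsilon$ be a partner of $w_\epsilon$ at $y'+\epsilon\eta'$. Any limit point $w'$ of $w'_\epsilon$ as $\epsilon\to0$ is a unit vector orthogonal to the image of $de_0$ at $(y',\eta')$. Hence $w'\in N_{y'}$.

The basic function $\operatorname{dist}(\cdot,L(0))^2$ has equal second derivatives along the two partner lines. On $L(0)$, its Hessian is twice the normal projection. Letting $\epsilon\to0$ gives $0=2$, a contradiction.

**Step 2: the isometries.** Let $x$ be generic, and let $\eta,\eta'\in N_y$ be partners of $\xi,\xi'\in N_x$. Then, as $r\downarrow0$,
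$$|\eta\mp\eta'|\ \ge\ r^{-1}\operatorname{dist}(L_{x+r\xi},L_{x\pm r\xi'})\ \longrightarrow\ |\xi\mp\xi'| .$$
Partners have equal lengths, so $\langle\eta,\eta'\rangle=\langle\xi,\xi'\rangle$. Thus partners are unique and define a linear isometry $I_y$. For the partners of $(x,\xi)$, the map $e_0$ is now a bijective submersion, hence a diffeomorphism. So $I_y\xi$ is smooth in $y$.

**Step 3: the shape operators.** Put $\eta=I_y\xi$ and $z=y+\eta$. Consider the map $(y,\eta)\mapsto y+\eta$ on the whole normal bundle. Computing the image of its differential by (7), and again by Step 1, gives
$$N_y\oplus(I-S_\eta)T_y=N_y+T_z .$$
The right side has dimension $\dim L_z$ plus the rank of the quadratic form
$$k\longmapsto\lim_{r\to0}r^{-2}\operatorname{dist}\big(y+I_y(\xi+rk),L_z\big)^2,\qquad k\in N_x.$$
By equidistance, neither term depends on $y$. Hence $\dim\ker(I-S_{I_y\xi})$ does not depend on $y$. Replacing $\xi$ by its real multiples shows that the same is true of all nonzero eigenvalues, with their multiplicities. ∎

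**Lemma 3.** *If $f$ is bounded, Lipschitz and basic, then $P_sf$ is basic for all $s>0$.*

*Proof.* Fix $\lambda>0$, let $R=\int_0^\infty e^{-\lambda s}P_s\,ds$, and put $u=Rf$. By uniqueness of Laplace transforms, it suffices to show that $u$ is basic.

Since $\|\nabla^2P_sf\|_\infty\le Cs^{-1/2}$, the function $u$ is $C^2$ with bounded derivatives, and $\frac12\Delta u=\lambda u-f$. Let $q(x)=\sqrt{1+|x|^2}+p/\lambda$, so that $\frac12\Delta q\le\lambda q$. For $\epsilon>0$, put
$$v=u-\epsilon q,\qquad w(x)=\max_{y\sim x}v(y).$$
Then $\frac12\Delta v\ge\lambda v-f$. The function $w$ is basic, bounded above and, by equidistance, Lipschitz. We will show that $w\le u$. Define
$$Dg(x)=\liminf_{s\downarrow0}\frac{P_sg(x)-g(x)}{s}.$$

**Step 1: $Dw\ge\lambda w-f$ at generic points.** Let $x$ be generic, and let $y$ maximize $v$ on $L_x$. Near $x$, define a $C^2$ function by
$$\psi(x'+I_{x'}\xi)=v(y+I_y\xi),\qquad x'\in L_x,\ \xi\in N_x.$$
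Then $\psi\le w$, with equality at $x$.

At a point of a leaf $L$ where $\nabla g$ is normal,
$$\Delta g=\Delta_L(g|_L)+\operatorname{tr}(\nabla^2g|_N)-\operatorname{tr}S_{\nabla g}.$$
Compare this formula for $\psi$ at $x$ and for $v$ at $y$. The first term is zero for $\psi$ and nonpositive for $v$. The second terms agree. The third terms agree by Lemma 2, since $\nabla v(y)=I_y\nabla\psi(x)$. Therefore
$$Dw(x)\ge\tfrac12\Delta\psi(x)\ge\tfrac12\Delta v(y)\ge\lambda w(x)-f(x).$$

**Step 2: $Dw>-\infty$ at every point.** Again let $y$ maximize $v$ on $L_x$. For $x'\in L_x$ and $\xi\in N_{x'}$, take a partner $\eta\in N_y$. Then
$$w(x'+\xi)+w(x'-\xi)\ge v(y+\eta)+v(y-\eta)\ge2w(x)-C|\xi|^2.$$
Given small $a\in T_x$ and $b\in N_x$, we can choose $x'=x+a+O(|a|^2)$ and $\xi=b+O(|a||b|)$. Since $w$ is Lipschitz,
$$w(x+a+b)+w(x+a-b)\ge2w(x)-C_x(|a|^2+|b|^2).$$
After increasing $C_x$, this holds for all $a,b$. Gaussian averaging gives $Dw(x)>-\infty$.

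**Step 3: removing the exceptional set.** We use Privalov's classical device. Let $E$ be the null set of nongeneric points. The kernel of $R$ is integrable, so there are open sets $O_j\supset E$ with $R1_{O_j}\le2^{-j}$.

Put $k=\sum_j1_{O_j}$ and $h=Rk$. Then $h$ is bounded and continuous, while $k$ is lower semicontinuous and infinite on $E$. The identity
$$e^{-\lambda s}P_sh=h-\int_0^se^{-\lambda r}P_rk\,dr$$
gives $D(-h)\ge-\lambda h+k$.

For $\theta>0$, the function $G=w-u-\theta(h+q)$ attains its maximum at some point $x$, and there $DG(x)\le0$. By Step 2, $DG=+\infty$ on $E$, so $x$ is generic. Step 1 then gives $DG(x)\ge\lambda G(x)$. Hence $G\le0$ everywhere.

Letting $\theta\to0$ gives $w\le u$. Thus $u(y)-\epsilon q(y)\le u(x)$ whenever $y\sim x$. Now let $\epsilon\to0$ and exchange $x$ and $y$. ∎

The distance to a closed union of leaves is Lipschitz and basic. So the bounded Lipschitz basic functions form an algebra generating the σ-field of the partition. By the monotone class theorem, if $t$ labels the partition, then $P_sf$ is continuous and basic for all $f\in\mathcal A$ and $s>0$. Thus (c) implies (4), and (a), (b), (c) are equivalent.

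Letting $s\to0$ also shows that every continuous member of $\mathcal A$ is basic. The partition is therefore the one constructed in Section 3.

## 5. Conditional means and the corollaries

**Conditional means.** Let $E(Y\mid X)=m(X)$ be integrable, so that $E(Y\mid U)=Pm(U)$. If $m$ is a function of $t$, then so is $Pm$, by truncation.

Conversely, suppose $Pm$ is a function of $t$. Since $\Sigma_X>I$, there is $s_0>1$ such that $P_sm(x)$ is smooth in $(s,x)$ and analytic in $s\in(0,s_0)$. In particular $Pm$ is continuous, hence basic. By (6), all the derivatives
$$\partial_s^kP_sm\,\big|_{s=1}=2^{-k}\Delta^kPm$$
are basic. So $P_sm$ is basic for all $s\in(0,s_0)$. Finally, $P_sm\to m$ in $L^1_{\rm loc}$ as $s\to0$. This completes the proof of Theorem 1. ∎

**Proof of Corollary 1.** Intersect all the algebras $\mathcal A$ that satisfy (4) and contain every $m_h$. The intersection has both properties. It is the algebra of a Borel map, because every sub-σ-field is countably generated modulo null sets. Theorem 1 turns it into the coarsest sufficient equidistant partition. By (a), the same equidistant partitions are sufficient for $X$ and for $U$. ∎

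**Proof of Corollary 2(i).** Assume $t$ is nonconstant. In a small coordinate box where $\nabla t\ne0$, Fubini's theorem shows that every continuous basic function is a function of $t$.

Take a nonconstant analytic basic function $F$, and pass to a smaller box where $\nabla F\neq0$. There, all continuous basic functions are functions of $F$. By (6), this includes $\Delta F$ and $|\nabla F|^2=\frac12\Delta(F^2)-F\Delta F$.

The Levi-Civita–Segre theorem [3, Ch. 3] says that the regular level sets of such a function are locally parallel hyperplanes, or round tubes about an affine subspace. These are the orbits of a connected group of isometries. Its infinitesimal generators annihilate every analytic basic function on an open set, hence everywhere. So the group preserves every leaf, and therefore preserves $t$. ∎

**Proof of Corollary 2(ii).** The maps $x\mapsto\pm x+a$ are isometries for every $\Omega$, which gives sufficiency.

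Conversely, $\Omega$ ranges over all matrices with $0<\Omega<\Sigma_X$. By Lemma 1, $\mathcal A$ is then invariant under every nondegenerate centered Gaussian convolution. For $x\sim y$ and $f\in\mathcal B$, the bounded even function
$$z\mapsto f(x+z)+f(x-z)-f(y+z)-f(y-z)$$
integrates to zero against every such Gaussian. Differentiating in the precision matrix shows that all its Gaussian moments vanish, so it is zero.

Hence, for each $z$, either $x+z\sim y+z$ or $x+z\sim y-z$. One of these closed conditions holds on an open set, and then everywhere, because analytic functions define $\sim$. So one of the maps $x+z\mapsto y\pm z$ preserves every leaf. The leaves are thus the orbits of the closed group of all leaf-preserving maps of this form. ∎

## 6. Proof of Theorem 2

**Part (i).** We first note a fact about distributions on $\mathbb R^p$, $p\ge2$. If a vector field $l$ satisfies $\partial_v(\beta^Tl)=0$ whenever $v^T\beta=0$, then

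$$l(u)=au+b\quad\text{for a scalar }a\text{ and a vector }b.\tag{8}$$

Indeed, the choices $(\beta,v)=(e_i,e_j)$ and $(e_i+e_j,e_i-e_j)$ give $\partial_jl_i=0$ and $\partial_il_i=\partial_jl_j$ for $i\ne j$. The common diagonal derivative is then constant.

Taking $Y=\beta^TX$ in the hypothesis, the conditional mean and variance of $\beta^TX$ given $U=u$ depend only on $\beta^Tu$. By (8), $E(X\mid U)$ is affine. As $U$ is the best linear predictor, $E(X\mid U)=U$.

Let $V(u)=\operatorname{var}(X\mid U=u)$. The vector $\nabla_u(\beta^TV\beta)$ is quadratic in $\beta$ and parallel to $\beta$. It therefore equals $2(\beta^Tl)\beta$ for some field $l$, to which (8) applies. Hence
$$V(u)=a\,uu^T+ub^T+bu^T+C$$
for a constant matrix $C$.

We now use a quadratic regression argument in the style of Laha and Lukacs [8]. For purely imaginary $\theta$ near $0$, let $\kappa_X(\theta)=\log Ee^{\theta^TX}$, and define $\kappa_W$ likewise. Put $\mu=\nabla\kappa_X$, $H=\nabla^2\kappa_X$ and $A=\Sigma_X\Sigma_W^{-1}$.

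Let $E_\theta$ denote expectation with the weight $e^{\theta^TW-\kappa_W(\theta)}$. From $E_\theta X=E_\theta U$ we get $\mu=A\nabla\kappa_W$, and therefore $E_\theta UU^T=\mu\mu^T+AH$. The identity $E_\theta XX^T=E_\theta[UU^T+V(U)]$ becomes

$$(I-(1+a)A)\,H=a\,\mu\mu^T+\mu b^T+b\mu^T+C.\tag{9}$$

The left side is a Jacobian matrix, and the right side is $C^1$. Equality of mixed partial derivatives gives
$$H_{ik}(a\mu+b)_j=H_{ij}(a\mu+b)_k\quad\text{for all }i,j,k.$$
The columns of $H$ are independent near $0$ and $p\ge2$, so $a\mu+b=0$. Since $\mu$ is nonconstant, $a=0$ and $b=0$.

The matrix $I-A=\Sigma_\delta\Sigma_W^{-1}$ is invertible, so (9) makes $H$ constant. Thus $\kappa_X$, $\kappa_W$ and $\kappa_\delta=\kappa_W-\kappa_X$ are quadratic near $0$. Hence $X$ and $\delta$ are Gaussian.

**Part (ii).** Normalize so that $\delta\sim N(0,I)$, and put $\kappa(w)=\log Ee^{w^TX-|X|^2/2}$. This function is analytic, with positive definite Hessian. The $k$th cumulant of $\beta^TX$ given $W=w$ is $\partial_\beta^k\kappa(w)$.

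For $\beta\ne0$, both $\partial_\beta\kappa$ and $\partial^2_\beta\kappa$ are a.e. functions of $s_\beta$, which is therefore nonconstant. Their gradients are parallel on the open set where $\nabla s_\beta\ne0$, and hence everywhere by analyticity.

Fix $w$. We have shown that the cubic form $\beta\mapsto\partial_\beta^3\kappa(w)$ has gradient parallel to that of the quadratic form $\beta\mapsto\partial^2_\beta\kappa(w)$. The cubic form is therefore constant on the connected ellipsoid $\{\beta:\partial_\beta^2\kappa(w)=1\}$. Being odd, it vanishes.

So $\kappa$ is quadratic, and the density $\phi e^\kappa$ of $W$ is Gaussian. Dividing characteristic functions shows that $X$ is Gaussian. ∎

## 7. Proof of Theorem 3

### 7.1 The upper bound

Fix a smooth function $\chi$, supported in the interior of $B_2$ and equal to $1$ on $B_1$. For $K\ge1$, let $\theta$ be the vector with entries
$$\theta_j(k)=E\big[Y^j\chi^2(X)e^{ik^TX}\big],\qquad j\in\{0,1\},\quad k\in\mathbb Z^p,\ |k|\le2K.$$

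**Lemma 4.** *If two laws in $\mathcal P$ satisfy $\eta:=\|\theta-\theta'\|_{\ell^1}\le K^{-2(\alpha+\gamma)}$, then $\|\Pi-\Pi'\|\le CK^{-\alpha-\gamma}$.*

*Proof.* Write $\langle a,b\rangle=\int\chi^2ab$, with associated norm $\|\cdot\|$ on functions. Put
$$g=m-m',\qquad e_0=f-f',\qquad e_1=mf-m'f'.$$
If $u$ is a trigonometric polynomial with frequencies $|k|\le2K$ and $\|u\|_\infty\le C$, then $|\langle e_j,u\rangle|\le C\eta$.

By periodic extension and Jackson's theorem, every $a$ in a bounded subset of $C^\beta(B_2)$ has a uniformly bounded trigonometric approximant $a_K$, with frequencies $|k|\le K$ and $|a-a_K|\le CK^{-\beta}$ on $B_2$. Testing $e_0$ against its own approximant gives
$$\|e_0\|^2\le C\eta+CK^{-\gamma}\|e_0\|,\qquad\text{so}\quad\|e_0\|\le CK^{-\gamma}.$$

Next, $fg=e_1-m'_Ke_0-(m'-m'_K)e_0$. Hence, for uniformly bounded $u$ with frequencies $|k|\le K$,

$$|\langle fg,u\rangle|\le C\eta+CK^{-\alpha-\gamma}\|u\|.\tag{10}$$

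Taking $u=g_K$ gives
$$M^{-1}\|g\|^2\le\langle fg,g\rangle\le C\eta+CK^{-\alpha-\gamma}(\|g\|+K^{-\alpha})+CK^{-\alpha}\|g\|,$$
so $\|g\|\le CK^{-\alpha}$.

A duality step, as in the Aubin–Nitsche method, gains a further factor $K^{-\gamma}$. For fixed smooth $\psi$ supported in $B_1$, put $a=\psi/f\in C^\gamma(B_2)$. By (10),

$$\Big|\int g\psi\Big|\le|\langle fg,a_K\rangle|+C\|g\|\,\|a-a_K\|\le C_\psi K^{-\alpha-\gamma}.\tag{11}$$

By Arzelà–Ascoli, the pairs $(m|_{B_1},v)$ occurring in (P3) have compact closure. Each limit pair still has variation at least $1/M$, so its distributional derivative $\partial_vm$ is nonzero. Hence there are $c>0$ and finitely many smooth $\psi_l$, supported in $B_1$, such that throughout $\mathcal P$
$$\max_l\Big|\int m\,\partial_v\psi_l\Big|\ge c\,|\Pi v|\qquad\text{for all }v\in\mathbb R^p.$$

For a unit vector $v\in\ker\Pi'$ we have $\int m'\partial_v\psi_l=0$. So (11) gives $|\Pi v|\le CK^{-\alpha-\gamma}$. The ranks are equal, so $\|\Pi-\Pi'\|=\|\Pi(I-\Pi')\|$, and the lemma follows. ∎

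Write $\chi^2(x)=\int e^{i\omega^Tx}\nu(\omega)\,d\omega$, where $\nu$ is a Schwartz function. Take $K^2=\log n/(18\|\Sigma\|)$ and define
$$\hat\theta_j(k)=\frac1n\sum_{l=1}^nY_l^j\int_{|\omega|\le K}\nu(\omega)\,e^{i(k+\omega)^TW_l+(k+\omega)^T\Sigma(k+\omega)/2}\,d\omega .$$
The bias is at most $\int_{|\omega|>K}|\nu|$. Each summand is $O(n^{1/4})$, so the standard deviation is $O(n^{-1/4})$. Thus $E\|\hat\theta-\theta\|_{\ell^1}=O(K^{-A})$ for every $A$.

Choose a law in $\mathcal P$ whose vector $\theta'$ minimizes $\|\theta'-\hat\theta\|_{\ell^1}$ up to $1/n$. This can be done measurably, using a countable dense set of such vectors. Let $\hat\Pi$ be its projection. Then $\eta\le2\|\hat\theta-\theta\|_{\ell^1}+1/n$. Lemma 4 and Markov's inequality give $E\|\hat\Pi-\Pi\|\le CK^{-\alpha-\gamma}$, as required.

### 7.2 The lower bound

We construct a high-frequency ripple in the link and another in the density. Their product has a low-frequency part that exactly imitates a rotation of the subspace. A Riesz product places ripples at all scales in one density.

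For small $\tau>0$ and $j\ge1$, put
$$K_j=10^{j+1},\qquad \epsilon_j=\tau K_j^{-\alpha-\gamma},$$
$$b_j(x)=K_j^{\alpha}\big[\sin(x_1+\epsilon_jx_2)-\sin x_1\big],\qquad F_j=1+2b_j\cos K_jx_1 .$$
Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. For large $R$, define the density
$$f_*(x)\ \propto\ \phi(x)\,\zeta(x_2/R)\prod_{j\ge1}F_j(x).$$

**The density is admissible.** On $|x_2|\le2R$, the function $b_j$ and each of its derivatives are $O(\tau K_j^{-\gamma})$, with constants depending on $R$. So the factors are positive for small $\tau$. By the Leibniz rule, the partial products $G_j$ satisfy
$$|\nabla^\ell(G_j-G_{j-1})|\le C_\ell\,\tau K_j^{\ell-\gamma}\qquad(\ell\ge0).$$
Since the $K_j$ are geometric, the standard characterization of Hölder–Zygmund spaces shows that the product is $1+O(\tau)$ in $C^\gamma$. Choose $R$ large and then $\tau$ small. Then $f_*$ satisfies (P1), and is as close to $\phi$ as we wish in $L^1$ and $L^\infty$.

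**Two hypotheses.** Put
$$m_0=\tfrac12+\tfrac18\sin x_1+\tfrac1{8d}\sum_{i=3}^{d+1}\sin x_i,$$
$$m_j=m_0+\tfrac18K_j^{-\alpha}\cos K_jx_1,\qquad m_j'=m_0+\tfrac18K_j^{-\alpha}b_j .$$
Let $Y$ be binary, with regression function $m_j$ or $m'_j$.

The function $m_j$ depends on $(x_1,x_3,\dots,x_{d+1})$, and $m'_j$ depends on $(x_1+\epsilon_jx_2,x_3,\dots,x_{d+1})$. Both satisfy (P2), and
$$\|\Pi_j-\Pi_j'\|=\epsilon_j/\sqrt{1+\epsilon_j^2}.$$
The function $m_0$ is nonconstant along every direction in its subspace. Both sequences converge to $m_0$ uniformly on $B_1$, and their subspaces converge too. By compactness, (P3) holds for all large $j$.

**The hypotheses are indistinguishable.** For any $b$ and $y$,
$$(\cos y-b)(1+2b\cos y)=(1-2b^2)\cos y+b\cos2y .$$
As a function of $x_1$, $b_j$ has only the frequencies $\pm1$. So $(m_j-m'_j)F_j$ has only frequencies with modulus in $[K_j-2,\,2K_j+1]$. In particular, it has no constant term. Each other factor $F_i$ has only the frequency $0$ and frequencies with modulus in $[K_i-1,K_i+1]$.

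In each term of the expanded product, let $i\ge j$ be the largest index that contributes a nonzero frequency. The total frequency has modulus at least
$$K_i-2-\sum_{l<i}(2K_l+1)\ge K_j/2 .$$
The absolute Fourier coefficients of $F_i$ sum to $1+O(\tau K_i^{-\gamma})$, so the expansion converges absolutely. Hence
$$(m_j-m_j')f_*=\phi(x)\sum_{|k|\ge K_j/2}c_k(x_2)e^{ikx_1},\qquad \sup_{x_2}\sum_k|c_k(x_2)|\le C.$$

Let $\sigma^2=\lambda_{\min}(\Sigma)$. Then $\delta$ is distributed as $N(0,\sigma^2)$ noise in the first coordinate plus an independent vector. The convolution of $(2\pi)^{-1/2}e^{-x_1^2/2+ikx_1}$ with $N(0,\sigma^2)$ has $L^1$ norm $\exp\{-k^2\sigma^2/(2+2\sigma^2)\}$. Further convolution cannot increase an $L^1$ norm. So the two laws of $(W,Y)$ are at total variation distance at most $Ce^{-cK_j^2}$.

Take the least $j$ with $nCe^{-cK_j^2}\le1/2$. Then $K_j\asymp\sqrt{\log n}$, and the laws of the two samples are at total variation distance at most $1/2$. Le Cam's two-point bound gives a risk of at least
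$$c\,\epsilon_j\asymp(\log n)^{-(\alpha+\gamma)/2}.$$
This proves (i) and (ii).

### 7.3 The Gaussian predictor

We adapt the Fourier method of Zhu and Zeng [18]. For $X\sim N(0,I)$, put
$$z(\omega)=E\big[Y(X-i\omega)e^{i\omega^TX}\big]=E\big[Y(W-i\Sigma\omega-i\omega)\,e^{i\omega^TW+\omega^T\Sigma\omega/2}\big].$$
Integration by parts shows that $v^Tz$ is the Fourier transform of the distribution $\phi\,\partial_vm$. So $v^Tz\equiv0$ exactly when $\partial_vm=0$.

Repeat the compactness argument of Lemma 4, now also using weak-* compactness of the functions $m:\mathbb R^p\to[0,1]$. It gives finitely many fixed frequencies $\omega_l$ such that
$$\sum_l\operatorname{Re}\big(z(\omega_l)z(\omega_l)^*\big)$$
has the same range as $\Pi$, and has $d$th eigenvalue bounded below uniformly over the subclass. The second formula for $z$ gives sample means that estimate this matrix with expected error $O(n^{-1/2})$. The Davis–Kahan inequality then gives (iii). ∎
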